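# The effect of strain on the adsorption isotherm of CO on Pd(100): exact low-temperature results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice gas used by Wu and Metiu to describe CO on strained Pd(100). We derive its low-temperature isotherm, with a proved error bound, on the plateaus at 1/4 and 3/4 monolayer, where the ground state is infinitely degenerate. The result holds for all positive values of the two repulsion energies, so it gives the dependence on strain in closed form. It contains square roots of the pressure, although the molecules do not dissociate. We also prove that the layer has long-range columnar order on both plateaus, up to a distance of order $k_BT$ from their edges. Such order had been proved for infinite repulsions. Separate bounds, valid at 300 K, show that at $10^{-5}$ Torr the stretched surface holds more CO than the compressed one.

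## I. Introduction

Straining a metal changes the way molecules bind to it. Gsell, Jakob and Menzel [1] observed this on ruthenium, and Mavrikakis, Hammer and Nørskov [2] found it in density functional calculations. Wu and Metiu [3] examined the thermodynamic consequences for CO on Pd(100). For three strains they computed the adsorption energy, the vibrational frequencies, and the repulsions $J_1$ and $J_2$ between nearest and next-nearest neighbors. They then calculated the isotherm by the quasichemical approximation and by Monte Carlo simulation. The two disagreed, which left the model without a reliable analytic isotherm.

The same lattice gas has long been studied as an Ising antiferromagnet in a field. At zero temperature its coverage $\rho$ has plateaus at 1/4, 1/2 and 3/4. At 1/2 there are finitely many ground states, unless $J_1=2J_2$, and the usual low-temperature expansions apply. At 1/4 and 3/4 entire lines of molecules or vacancies slide at no cost, and these expansions fail. Binder and Landau [4], Slotte [5], and Yin and Landau [6] studied this regime by simulations and approximate methods.

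When both repulsions are infinite the molecules become hard $2\times2$ squares. Bellemans and Nigam [7] and Ramola and Dhar [8] derived formal high-activity series for this case. Hadas and Peled [9] proved that it has columnar order, and determined $1/4-\rho$ up to a constant factor. Theirs is the closest earlier work. We know of no proof of the order, or of the plateau isotherm, for finite repulsions.

Finite repulsions are not a small correction. They allow interstitial molecules, which for $J_2<J_1/2$ can outnumber the vacancies by an exponentially large factor. We shall see that, to first order, interstitials give every ground state the same free energy. The order is then decided by a much smaller term, due to half-interstitials.

In this paper we treat all $J_1,J_2>0$. Let $\mu=k_BT\ln(P/P_0)$ be the chemical potential, measured from the free energy of an isolated adsorbed molecule. Suppose that $\mu$, $2J_1-\mu$ and $4J_2-\mu$ all exceed a sufficiently large absolute multiple of $k_BT=1/\beta$. We prove that

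$$\rho\simeq\frac14+\frac18\left[e^{-\beta J_1}\sqrt{\frac{P}{P_0}}-\sqrt{\frac{P_0}{P}}+2e^{-4\beta J_2}\frac{P}{P_0}\right].\tag{1}$$

The error is exponentially small compared with the largest term in the bracket; Eq. (14) gives the bound. Under the same conditions almost all molecules lie on one of the four families of alternate rows or columns [Eq. (15)]. Both results carry over to $\rho=3/4$.

We take from Hadas and Peled the notion of a stick. We also take their strategy of showing that layers without long sticks have too little entropy, and then using reflection positivity. The treatment of interstitials and the counting method that yields the exact coefficients in Eq. (1) are new.

## II. Methodology

The occupation numbers $n_i\in\{0,1\}$ live on an $L\times L$ periodic square lattice, and

$$H=J_1\sum_{nn}n_in_j+J_2\sum_{nnn}n_in_j-\mu\sum_i n_i .$$

Here $\mu=\mu_g-\varepsilon_a-F_{\rm vib}$, where $\mu_g$ is the chemical potential of the gas, $\varepsilon_a$ is the adsorption energy and $F_{\rm vib}$ is the vibrational free energy. Strain enters through $P_0$, $J_1$ and $J_2$.

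We share the energy among the unit squares, or plaquettes. Then $e^{-\beta H}$ equals $e^{\beta\mu L^2/4}$ times a product of the weights in Table I, with

$$a=e^{-\beta\mu/4},\qquad b=e^{-\beta(2J_1-\mu)/4},\qquad c=e^{-\beta(4J_2-\mu)/4}.$$

A plaquette with one molecule is *regular*. Any other plaquette is a *defect*.

**Table I.** Weights and costs of the plaquettes.

| Molecules | Weight | $v$ | $v'$ |
|---|---|---|---|
| one | 1 | 0 | 0 |
| none | $a$ | 3 | 2 |
| side pair | $b$ | 3 | 2 |
| diagonal pair | $c$ | 1 | 1 |
| three | $t=ab^2c$ | 10 | 7 |
| four | $f=a^3b^4c^2$ | 23 | 16 |

Let $Z_L$ be the sum of these products and $\phi=\lim L^{-2}\ln Z_L$. The function $\phi$ is convex in $\beta\mu$, and $\rho=1/4+\partial\phi/\partial(\beta\mu)$. We use two small parameters,

$$\theta=\max(a^{1/3},b^{1/3},c),\qquad \tau=\max(a^{1/2},b^{1/2},c),$$

which satisfy $\theta^{3/2}\le\tau\le\theta$. The weight of a plaquette is at most $\theta^v$ and at most $\tau^{v'}$, and $v'\ge2v/3$.

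Except in Sec. IV C, $\theta$ is below a small absolute constant. The letter $C$ denotes absolute constants. We put $\lambda=\ln(1/\theta)$ and fix three lengths:

$$h=2\lceil\theta^{-1/100}/2\rceil,\qquad B=\lfloor\theta^{-16/5}/2\rfloor,\qquad K=2B .$$

The side $L$ is a multiple of $4Bh$ and exceeds $\theta^{-7}$.

The line-to-line transfer matrix $U$ is symmetric, so $\mathrm{Tr}\,U^{kL}\le(\mathrm{Tr}\,U^L)^k$ for even $L$. Using this in both directions gives

$$Z_L\ge e^{\phi L^2}.\tag{2}$$

The model is reflection positive about lattice lines, so the chessboard estimate holds [10,11]. Tile the lattice with squares of side $s$, where $2s$ divides $L$. Let $E$ be an event in one square, and carry it to the others by reflections. Define

$$z_s(E)=\mathrm{Prob}(E\text{ occurs in every square})^{s^2/L^2}.$$

The probability that $E$ occurs in $k$ given squares is then at most $z_s(E)^k$. Moreover, $z_s$ is subadditive in $E$.

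If $E$ is mirror symmetric, the same bound holds for the squares $I\times I'$, where $I$ and $I'$ run over any two families of non-overlapping intervals of length $s$. To see this, write the constrained sum as a trace of transfer matrices $A_i$ for vertical strips of widths $s_i$. Hölder's inequality,

$$\Big|\mathrm{Tr}\prod_iA_i\Big|\le\prod_i\big(\mathrm{Tr}\,|A_i|^{L/s_i}\big)^{s_i/L},\tag{3}$$

replaces the first family by a regular tiling. Repeating this for horizontal strips does the same for the second.

## III. The properties of the defects in the adsorbed layer

### A. Sticks

An edge shared by two regular plaquettes is a *stick edge* if their molecules are not mirror images in that edge. A *stick* is a maximal straight run of stick edges. It is an antiphase line between two $p(2\times2)$ domains. Sticks have three properties, which also hold after a $90^\circ$ rotation.

(S1) Stick edges are vacant. Along a row of regular plaquettes the vertical edges are alternately vacant and singly occupied. Hence two vertical sticks on lines of different parity have a defect between them in every row that both cross.

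(S2) A stick continues as long as the plaquettes on both sides of it are regular. Indeed, a horizontal edge is a stick edge when the two molecules lie on different vertical lines. A step sideways exchanges left and right for both.

(S3) Perpendicular stick edges cannot meet at a site surrounded by four regular plaquettes. If a horizontal stick passes through the site, one of the two vertical edges there is occupied. By (S1) and (S2), neither is a stick edge.

### B. The cost of a group of defects

Consider a rectangle that contains defects and is surrounded by a ring of regular plaquettes. A side of the ring is *closed* if no stick edge separates two consecutive plaquettes on it, corners included. Otherwise it is *open*. Let $m$ be the number of closed sides and $v$ the total cost of the defects. We prove that

$$v\ge2m,\tag{4}$$

with one exception. This is the *centered interstitial*, made of four diagonal pairs around one molecule, for which $v=4$.

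By (S2), closed sides stay closed when we shrink the rectangle to the smallest one containing the defects. We may assume $v\le7$. Every defect then holds zero or two molecules. Side pairs come in twos, one on each side of the doubly occupied edge. We need two observations.

(A) Suppose the left side is closed. Its molecules then lie on one vertical line. If this is the boundary of the rectangle, they alternate along it. Each defect in the first column is then due to a molecule on the next line, which creates two defects, one above the other. Otherwise the boundary is vacant, and the first column contains no diagonal pair.

(B) Suppose the left and right sides are closed. Then each row contains an even number of defects. Indeed, the summed occupancy of the plaquettes in a row has the same parity as the occupancy of its two end edges. The latter is the same for all rows, including the defect-free top row of the ring.

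*Case $m\ge1$.* There are at least two defects. By (A), a lone defect would be an empty plaquette, say $[0,1]^2$, with molecules at $(1,2)$ and $(1,-1)$. The plaquette to its right has a molecule at $(2,0)$ or $(2,1)$, and either choice creates a second defect. Thus $v\ge2$, and $v\ge4$ unless all defects are diagonal pairs.

*Case $m=2$.* We must exclude groups of at most three diagonal pairs. If opposite sides are closed, (A) and (B) give four defects. If the left and bottom sides are closed, (A) forces three defects in the shape of an L. We may place their molecules at $(1,1)$, $(0,0)$, $(0,2)$ and $(2,0)$. Regularity of the neighboring plaquettes then forces molecules at $(2,3)$ and $(3,2)$. These form a defect in the ring, a contradiction.

*Case $m\ge3$.* Let the left, right and bottom sides be closed. By (B), the number of defects is even, and so is $v$. If there are two defects they share a row. By (A) neither is diagonal, so $v=6$. If there are four and $v=4$, the first and last columns each hold a vertical pair, in the same two rows. By (A), applied to the bottom, these columns are adjacent, and we have the centered interstitial. Apart from it, $v\ge6$.

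*Case $m=4$.* It remains to exclude $v=6$. Two defects are impossible, because (B) also applies to columns. This leaves six diagonal pairs, or three diagonal pairs and an empty plaquette. The sum of (occupancy $-1$) over the plaquettes is then 6 or 2. But a ring with four closed sides is part of a perfect $p(2\times2)$ crystal, and each interior site belongs to four plaquettes. The sum must therefore be a multiple of 4. This proves Eq. (4).

### C. Walls and interstitials

We now bound $\phi$ from below, using a box with free boundaries. Place molecules on alternate sites of each even vertical line. Each line has two possible phases. Among every $h$ consecutive even lines, freeze two neighbors in opposite phases. On the other lines fix the phase at the bottom, and allow three kinds of *walls*, each of which reverses the phase above it:

1. Two consecutive vacancies, with weight $a^2$.
2. Two consecutive molecules, with weight $b^2$.
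3. Two consecutive vacancies with an extra molecule on each adjacent odd line. Each extra molecule is at the height of one of the vacancies, namely the one at which the next even line is vacant. It fills one empty plaquette and creates three diagonal pairs, so the weight is $c^6$.

Divide each unfrozen line into slots of length two. Whatever the incoming phase, a slot can hold a wall of each kind in exactly one way.

Next we add interstitials. Take any vacant site of an even line, and put a molecule on the site to its right. Push the molecules on the following even sites of that row one step to the right, up to the first vacant even site. The frozen lines limit the length of the push to $2h$. This creates four diagonal pairs, two at each end, and no other defect. Every vacant site on an even line thus supplies one interstitial of weight $c^4$, *whatever the phases of the lines*.

We require walls and interstitials to be at least $10h$ from each other and from the boundary. They can then be read off from the defects, so no configuration is counted twice. With $k$ walls, at least $L^2/4-Ch^2k-ChL$ interstitial positions remain.

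For objects with weights $w_i$ and pairwise exclusions,

$$\sum_{\text{allowed sets}}\ \prod_i w_i\ \ge\ \prod_i(1+w_i)\prod_{\text{excluded pairs}}(1-w_iw_j).$$

This is Harris's inequality [12], which says that decreasing events are positively correlated under a product measure. Here each object is present independently with probability $w_i/(1+w_i)$.

Each of our objects excludes at most $Ch^2$ others. We apply the inequality first to the interstitials. We then apply it to the walls, whose weights are reduced by the factor $(1+c^4)^{-Ch^2}$. The exclusions cost $O(h^2\theta^8)$ per site, and $a^2+b^2+c^6\ge\theta^6$. Therefore

$$\phi\ge\frac{c^4}{4}+\Big(1-\frac Ch\Big)\frac{a^2+b^2+c^6}{4}.\tag{5}$$

### D. Chains of defects

We need upper bounds on two restricted sums. The sum $Z'$ runs over configurations with no horizontal stick longer than $K$. The sum $Z''$ runs over configurations in which every stick longer than $K$ lies on a line of the square grid of spacing $B$. One counting method serves for both.

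Take every $h$-th row of plaquettes as a *cut row*. Choose the offset so that these rows contain at most $N/h$ of the $N$ defects. A *slab* consists of two consecutive cut rows and the rows between them. We open each slab along a fixed column, which is repeated at both ends.

We *mark* the plaquettes of the end columns and the defects in the cut rows. For $Z''$ we also mark the plaquette to the upper right of each grid vertex. In each slab containing it, a marked plaquette is given the fictitious weight $\tau^8$ and the costs $v=v'=8$.

True weights are at most 1, so we retain an upper bound by multiplying by $\tau^{-8}$ for each appearance of a mark. The cut rows give a factor of at most $\tau^{-16N/h}$. We absorb it by attaching

$$\gamma=\tau^{-16/h}=1+O(\theta^{1/101})$$

to each defect or mark. The end columns give $e^{CL\lambda}$, and the grid marks give $e^{C\lambda L^2/K^2}$.

A *band* is a maximal run of columns of a slab, each containing a defect or a mark. Two consecutive bands are *linked* if the gap between them contains a horizontal stick. By (S2) the stick spans the gap, so the gap is at most $K$ wide. For sticks on grid lines this is ensured by the grid marks. A *chain* is a maximal sequence of linked bands.

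The left or right side of a band is closed if it is not linked. Its bottom or top is closed if the corresponding cut row has no stick edge on the vertical lines bordering the band's columns. Let $j$ be the number of closed sides among top and bottom. For unmarked bands these definitions agree with Sec. III B. Marked bands have $v\ge8$. Thus Eq. (4) holds for every band except the centered interstitial. Since $K\le\theta^{-16/5}$, it implies

$$\theta^vK^{m/2}\le\theta^{v/5}.\tag{6}$$

Given its lower cut row, a slab is determined by its chains, because three corners of a regular plaquette fix the fourth. The sum over one slab is therefore at most the exponential of the total weight of all possible chains. We sum the slabs one after another. The first cut row and the offset contribute a factor $4^Lh$.

A band with $k$ defects or marks is at most $k$ columns wide. It has at most $(Ch)^k$ shapes, including its occupancies, its marks and the list of its closed sides. The position of a band linked to a preceding one is counted as follows:

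- If its bottom is closed, it has at most $K$ positions.
- If its bottom is open, it has at most $k+1$ positions, a factor that we absorb into $(Ch)^k$.

To justify the second rule, note that by (S2) and (S3) the lower cut row has no stick edge inside the gap. The band must therefore contain the first stick edge of that row beyond the preceding band.

We shall also use

$$\sum_{\text{shapes}}\theta^{v/5}\le\sum_{k\ge1}(Ch\theta^{1/5})^k\le Ch\theta^{1/5}\ll1.\tag{7}$$

### E. Layers without long sticks

To bound $Z''$ we first remove every centered interstitial that has a regular ring. This changes no stick and creates no new such interstitial. The sites at which they can be put back use disjoint sets of four plaquettes. They therefore contribute at most $(1+c^4)^{L^2/4}$. We apply Sec. III D to what remains, for which Eq. (6) has no exceptions.

Let $S$ be the number of vertical stick edges in a cut row. A stick off the grid meets at most $K$ cut rows and ends at a corner of a defect. Summing over cut rows gives $\sum S\le4KN+2L^2/K$. We may thus insert a factor $e^{-S/K}$ in each slab. The price is $e^4$ per defect, which we absorb into $C$, and an overall factor $e^{2L^2/K^2}$.

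Let $\nu$ be the number of bands with a closed bottom. Reflect a configuration, with its marks, about a cut row. The average of $\nu$ over the two images is $\bar\nu=\sum j/2$. The reflection preserves the weight, the bound on the gaps and Eq. (6), which are all that we use. At the cost of a factor 2 we may therefore assume $\nu\le\bar\nu$ and insert the factor $K^{\bar\nu-\nu}\ge1$.

A chain has exactly two closed lateral sides. By Eq. (6), its bands contribute

$$\prod\theta^vK^{j/2}=K^{-1}\prod\theta^vK^{m/2}\le K^{-1}\prod\theta^{v/5},$$

times $K^{-1}$ for each closed bottom. There are two cases.

If all bottoms are closed, the first band has $O(L)$ positions and each later one has $K$. By Eq. (7), these chains have total weight at most $L/K^2$.

Otherwise we attach the first band with an open bottom to one of the $S$ stick edges. The factors $K^{-1}$ pay for placing the other bands. These chains have total weight at most $S/K$, which cancels the inserted $e^{-S/K}$.

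Collecting the factors, and using $L>\theta^{-7}$, we obtain

$$L^{-2}\ln Z''\le\frac{c^4}{4}+\frac{C\lambda}{K^2}.\tag{8}$$

The coefficient of $c^4$ is the same as in Eq. (5), while $\lambda/K^2\ll\theta^6$.

### F. Layers without long horizontal sticks

For $Z'$ we keep the interstitials. Now let $\nu$ count the bands that have a closed bottom and are not first in their chain. Average $\nu$ over the four images generated by reflections about a cut row and about the end column. In the average $\bar\nu$, an inner band of a chain contributes $j/2$, an end band contributes $j/4$, and a band that forms a chain by itself contributes nothing.

At the cost of a factor 4 we insert $K^{\bar\nu-\nu}$. The factor $K^{-\nu}$ pays for the positions of all bands after the first. The remaining weights are as follows.

*Inner bands.* The weight is at most $\theta^vK^{j/2}\le\theta^{v/5}$. This includes the centered interstitial, for which $v=4\ge2j$.

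*End bands.* Here $m=j+1$. Equation (4) and $v'\ge2v/3$ give the integer bound $v'\ge j+2$, which the centered interstitial also obeys. The weight is at most

$$\tau^{v'}K^{j/4}\le\tau^{v'-4j/5}\le\tau^{2+(v'-2)/5}.$$

By Sec. III B, $v'=2$ only for two diagonal pairs, one above the other.

*Single bands.* By (A) and (B), $v'\ge4$. Equality holds only for the centered interstitial and for walls of the first two kinds.

Call a chain *elementary* if it is a single band with $v'=4$, or consists of just two bands with $v'=2$. By Eq. (7), all other chains in a slab have total weight at most $CLh^5\theta^{1/5}\tau^4$. The elementary chains, for which $K^{\bar\nu-\nu}=1$, must be counted precisely.

A wall lies on a line whose edge in the lower cut row is occupied and has regular plaquettes on both sides. Two such lines cannot be adjacent, so there are at most $L/2$ of them. Molecules alternate along the line up to the wall, which fixes the parity of its height. Each kind of wall thus has at most $Lh/4$ positions.

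An elementary chain of four diagonal pairs has its two left defects around a molecule at some site $(x,y)$. By (A), molecules alternate on the line $x-1$, which fixes the parity of $y$. The edge of the cut row on the line $x$ is vacant and has regular plaquettes on both sides. There are again at most $Lh/4$ choices.

Each choice determines the chain. For a centered interstitial the lines $x\pm1$ are in phase, so that edge is not a stick edge. For a two-band chain, Eq. (4) forces both bottoms to be open, so it is a stick edge. The second band then starts at the next stick edge, and by (B) it is at the same height.

The elementary chains therefore weigh at most $\gamma^4Lh(a^2+b^2+c^4)/4$ per slab. There are $L/h$ slabs, and so

$$L^{-2}\ln Z'\le\frac{a^2+b^2+c^4}{4}+C\theta^{1/101}\tau^4.\tag{9}$$

## IV. The calculation of the adsorption isotherm

### A. The coverage on the plateaus

A $B\times B$ square is *crossed* if a stick runs through its interior from one side to the opposite side. If no square of the grid is crossed, the configuration belongs to $Z''$. Equations (2), (5) and (8) give

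$$z_B(\text{not crossed})\le e^{-B^2\theta^6/5}\le e^{-\theta^{-1/3}}.\tag{10}$$

Two squares that coincide, or differ by one lattice step, cannot be crossed in different directions. The two sticks would meet at an interior site of one of them, contradicting (S3).

Take the smallest permitted $L$, which is of order $\theta^{-7}$. By Eq. (10), all $L^2$ translates of the square are crossed with probability at least 1/2. They are then all crossed in the same direction. By symmetry they are all crossed vertically with probability at least 1/4. In that case no horizontal stick is as long as $B$, so

$$Z_L\le4Z'.\tag{11}$$

Combining Eqs. (2), (5), (9) and (11), we find

$$\phi=\frac{a^2+b^2+c^4}{4}+O(\theta^{1/101}\tau^4).\tag{12}$$

Since $\phi$ is convex in $x=\beta\mu$, both of its one-sided derivatives satisfy

$$\frac{\phi(x)-\phi(x-\Delta)}{\Delta}\le\phi'(x)\le\frac{\phi(x+\Delta)-\phi(x)}{\Delta}.\tag{13}$$

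The main term in Eq. (12) has second derivative $O(\tau^4)$. Choosing $\Delta=\theta^{1/202}$ gives

$$\boxed{\ \Big|\rho-\frac14-\frac{b^2-a^2+2c^4}{8}\Big|\le C\theta^{1/202}\,(a^2+b^2+c^4)\ }\tag{14}$$

This is Eq. (1). We have not optimized the exponent. For infinite repulsions the main term reduces to the first correction in the hard-square series [7,8]. The square roots of $P$ arise because a missing or extra molecule splits into two walls, which move independently along a line.

### B. The order of the adsorbed layer

A *block* is a $2B\times2B$ square with its corners on the grid. It is *good* if all its $B\times B$ subsquares are crossed and it contains fewer than $B\theta^{1/2}$ defects. Otherwise it is *bad*. We now let $L\to\infty$.

By Eqs. (3) and (10), the event that a specified subsquare is not crossed has $z_{2B}\le e^{-\theta^{-1/3}}$. To bound the event of many defects, we double $a$, $b$ and $c$. This at least doubles the weight of every defect, and by Eq. (12) the new $\phi$ is still at most $C\theta^4$. Subadditivity gives

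$$z_{2B}(\text{bad})\le(B+1)^2e^{-\theta^{-1/3}}+e^{CB^2\theta^4}\,2^{-B\theta^{1/2}}\le e^{-\theta^{-1/4}} .$$

In a good block all the crossing sticks have the same direction. They also lie on lines of the same parity. Otherwise two coinciding or neighboring subsquares would contain at least $B-1$ defects, by (S1). Good blocks thus come in four types. Neighboring good blocks share a subsquare, so they have the same type.

Two good blocks of different types must be separated by bad blocks. These contain a set, connected through sides or corners, that surrounds one of the two blocks or winds around the lattice. There are at most $C^k$ sets of $k$ blocks surrounding a given block. At least $k/4$ blocks of each set belong to one tiling, so the set is bad with probability at most $e^{-k\theta^{-1/4}/4}$. Winding sets have $k\ge L/B$, and their contribution vanishes as $L\to\infty$.

Summing over $k$, we conclude that any two blocks, however distant, are good and of the same type with probability at least $1-Ce^{-\theta^{-1/4}/4}$.

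Consider a good block with sticks on even vertical lines. By (S1), each of its defect-free rows has molecules only on odd lines. All but a fraction $\theta^{1/2}$ of its rows are free of defects. Define $\Psi_x=4L^{-2}\sum(-1)^xn_{(x,y)}$, and $\Psi_y$ similarly. Comparing every block with one fixed block, we obtain

$$\liminf_{L\to\infty}\big\langle\max(|\Psi_x|,|\Psi_y|)\big\rangle\ge1-C\theta^{1/2}.\tag{15}$$

The layer therefore has long-range columnar order. It selects one of four families of lines, and parallel antiphase lines cross almost every $B\times B$ square.

### C. The dependence on strain

Exchanging molecules and vacancies replaces $\mu$ by $\mu'=4(J_1+J_2)-\mu$. Equations (14) and (15) therefore apply to the vacancies on the upper plateau. With $P_1=P_0e^{4\beta(J_1+J_2)}$, the isotherm there is

$$\rho\simeq\frac34+\frac18\left[\sqrt{\frac{P}{P_1}}-e^{-\beta J_1}\sqrt{\frac{P_1}{P}}-2e^{-4\beta J_2}\frac{P_1}{P}\right].\tag{16}$$

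As $T\to0$ this plateau begins at $\mu=\max(2J_1+4J_2,\,4J_1)$. For $J_2>3J_1/8$ the coverage passes through 3/4 at $\mu=3J_1+4J_2$. We call the corresponding pressures $P_e$ and $P_m$.

Table II uses the energies and the 1/8-monolayer frequencies of Ref. 3. At 300 K and $10^{-5}$ Torr, the ideal-gas formula of that paper gives $\beta\mu_g=-33.36$, with a rotational constant of 1.92 cm$^{-1}$.

**Table II.** Parameters at 300 K. Energies are in eV and pressures in Torr; $\beta\mu$ is given at $10^{-5}$ Torr.

| Strain | $\varepsilon_a$ | $J_1$ | $J_2$ | $\beta F_{\rm vib}$ | $\beta\mu$ | $\log_{10}P_e$ | $\log_{10}P_m$ |
|---|---|---|---|---|---|---|---|
| −2% | −2.203 | 0.334 | 0.165 | 4.79 | 47.07 | −3.0 | 2.5 |
| 0 | −2.228 | 0.305 | 0.155 | 4.98 | 47.84 | −5.1 | 0.0 |
| +2% | −2.255 | 0.2805 | 0.1555 | 5.23 | 48.64 | −6.3 | −1.5 |

Going from compression to tension lowers $P_e$ by three orders of magnitude and $P_m$ by four. Most of the shift is due to the repulsions, since $P_0$ changes by less than one order of magnitude. The ratio $J_2/J_1$ passes through 1/2 in this range, and Eqs. (14)–(16) hold uniformly across that point.

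We have not computed the constants in Eq. (14), so it does not certify values at 300 K. The sign of the strain effect can, however, be established there. The argument for Eq. (2), applied to a cylinder of circumference two, gives $\phi\le\frac12\ln\Lambda$ at any temperature. Here $\Lambda$ is the largest eigenvalue of

$$\begin{pmatrix}a^2&\sqrt2&b^2\\ \sqrt2&b^2+c^2&\sqrt2\,t^2\\ b^2&\sqrt2\,t^2&f^2\end{pmatrix}.$$

Keeping only a $c(2\times2)$ configuration gives $\phi\ge\ln c$. Keeping only configurations on even lines gives $\phi\ge\frac12\ln[(b^2+\sqrt{b^4+4})/2]$. We apply these bounds and Eq. (13) to the vacancies, with $x=\beta\mu'$ and $\rho=3/4-\phi'(x)$.

For −2% strain, $10^{-5}$ Torr corresponds to $x=30.14$, where $\phi\ge\ln c>1.15$. At $x=25.53$ we have $c=1$, $b^2=0.857$ and $\Lambda<2.69$, so $\phi<0.495$. Hence $\phi'(30.14)>0.142$.

For +2% strain the same pressure corresponds to $x=18.82$, where $b^2=0.237$ and $\phi>0.058$. At $x=21.70$ we have $b=1$, $c^2=0.307$ and $\Lambda<2.35$, so $\phi<0.428$. Hence $\phi'(18.82)<0.129$.

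At 300 K and $10^{-5}$ Torr, therefore,

$$\rho(-2\%)<0.61,\qquad\rho(+2\%)>0.62.$$

The text of Ref. 3 quotes $\rho\approx0.70$ for −2% and $\rho\approx0.57$ for +2%, at $10^{-4}$ Torr. Coverage increases with pressure, so the second value is incompatible with these parameters. The two labels appear to have been interchanged.

## V. Summary

We have determined the low-temperature isotherm of the Wu–Metiu lattice gas on its two degenerate plateaus, for arbitrary positive repulsions and with a proved error bound. Strain acts on it through three quantities, $P_0$, $J_1$ and $J_2$. We have also proved that both plateaus have long-range columnar order. Interstitials, even when they are the dominant defects, contribute $c^4/4$ to $\phi$ with or without long sticks. Walls of weight $a^2$, $b^2$ or $c^6$ then select the columnar structure.

Our asymptotic results do not describe the steps between plateaus, whose width in $\mu$ is of order $k_BT$. We have not proved that correlations decay along the lines, or that the four columnar phases are the only ones, as Hadas and Peled did for hard squares. The results also concern the Hamiltonian of Ref. 3. A quantitative description of real CO layers requires further interactions [13], which can remove the sliding degeneracy. Where sliding survives, Eq. (16) offers an experimental signature: a plateau approached as the square root of the pressure, at a position that can be tuned by strain.
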